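\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Td}{\mathbb T^d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{When is a log-correlated kernel of $\sigma$-positive type?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kahane's construction of Gaussian multiplicative chaos requires the covariance to be $\sigma$-positive, that is, a sum of continuous, non-negative, positive definite kernels. We determine exactly which smoothness of $g$ guarantees this property, on compact subsets of $\R^d$, for all strictly positive, positive definite kernels $\log(1/|x-y|)+g(x,y)$. A modulus of smoothness $o(t^{d/2})$ is sufficient, even along a single sequence of scales. In contrast, in every dimension we construct a kernel with modulus $O(t^{d/2})$ that is not $\sigma$-positive, whatever constant is added to it. The obstruction is a trace formula for nuclear operators. For strictly positive stationary kernels no smoothness is needed, and $\sigma$-positivity is characterized by the Fourier transform.
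\end{abstract}

\textbf{Mathematical Subject Classification (2020).} Primary 60G15, 60G57; Secondary 42A82, 47B10.

\section{Introduction}

Let $T$ be a compact metric space and $K$ be the covariance of a generalized Gaussian field on $T$. Kahane's theory \cite{Ka} gives a meaning to the exponential of this field under the following hypothesis.

\begin{definition}
A kernel $K:T\times T\to[0,\infty]$ is $\sigma$-positive on $T$ if there are continuous, positive definite kernels $K_i:T\times T\to[0,\infty)$ such that $K=\sum_{i\ge1}K_i$ pointwise.
\end{definition}

Positive definiteness of the $K_i$ makes the approximating measures a martingale, and their non-negativity makes the law of the limit independent of the decomposition, see \cite[Section 2.1]{RhVa}. The theory is mainly applied to kernels of the form
\begin{equation}\label{eq:log}
K(x,y)=\log\frac1{|x-y|}+g(x,y)
\end{equation}
with a continuous remainder $g$. On a compact set, strict positivity of such a kernel is merely a normalization. It can be achieved by adding a constant, which multiplies the chaos by an independent log-normal variable.

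A $\sigma$-positive kernel is non-negative and positive definite. Robert and Vargas \cite[Section 2.1]{RoVa}, writing about stationary kernels, observed that the converse is unclear. They asked for a simple characterization of $\sigma$-positivity and for a way to find the summands. Their construction of the chaos, and the later ones in \cite{Be,Sh}, avoid the hypothesis, but do not tell us which kernels \eqref{eq:log} satisfy it.

So far, there have been two ways to verify the hypothesis. The first is an explicit integral representation over scales. It works for several particular kernels, such as planar Green functions and $\log_+(1/|x-y|)$ in dimensions one and two, see \cite[Section 2.2]{RhVa}.

The second comes from the decomposition theorem of Junnila, Saksman, and Webb \cite{JSW}. If $g\in H^s_{\rm loc}$ for some $s>d$, then near each point the field is the sum of an almost $\star$-scale invariant field and an independent continuous one. Aru, Jego, and Junnila \cite{AJJ} extended this to larger sets for non-degenerate fields. When the first summand is $\sigma$-positive, so is $K$ plus a constant. This approach needs more than $d$ derivatives of $g$, together with either localization or non-degeneracy. In the opposite direction, we are not aware of a published example of a strictly positive covariance \eqref{eq:log} that fails to be $\sigma$-positive.

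In this paper we find the exact threshold, which lies at $d/2$ derivatives. For a given bound $\rho(t)$ on the modulus of smoothness of $g$, all strictly positive covariances \eqref{eq:log} are $\sigma$-positive if and only if
\[
\liminf_{t\to0}\,t^{-d/2}\rho(t)=0 .
\]
In particular, Kahane's hypothesis can fail for a log-correlated field with H\"older continuous remainder, even after every normalization. We also answer the questions of \cite{RoVa} for strictly positive stationary kernels on compact sets. Kernels with zeros are outside the scope of our positive results. For instance, we do not decide whether $\log_+(1/|x-y|)$ itself is $\sigma$-positive on all of $\R^3$, see \cite{RoVa} and \cite[Remark 3.26]{BePo}.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:gen} contains one necessary and one sufficient condition for $\sigma$-positivity, and Section \ref{sec:smooth} derives the threshold from them. Examples follow in Section \ref{sec:ex}, and all proofs are given in Section \ref{sec:proofs}.

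\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that does not depend on the running variables. A square integrable kernel is identified with its integral operator on complex $L_2$. The Schatten classes are denoted by $\mathcal S_p$, so that $\mathcal S_1$ consists of the nuclear operators. If $A\in\mathcal S_p$, $B\in\mathcal S_{p'}$, and $1/p+1/p'=1$, then $AB$ and $BA$ are nuclear and have the same trace, see \cite{Si}.

Let $U\subset\R^d$ be open. We call $K$ a \emph{log-correlated kernel on $U$} if it has the form \eqref{eq:log} with a real, symmetric, continuous $g$ on $U\times U$, and if $\iint K(x,y)\varphi(x)\varphi(y)\,dx\,dy\ge0$ for all real $\varphi\in C_c(U)$. We set $K(x,x)=\infty$. For $\chi\in C_c^\infty(U)$ we write $g_\chi(x,y):=\chi(x)\chi(y)g(x,y)$.

The torus $\Td:=\R^d/(2\pi\Z)^d$ carries the Lebesgue measure, and $|z|$ is the distance of $z\in\Td$ to $0$. For a continuous, compactly supported $u$ on $\R^d\times\R^d$ or $\Td\times\Td$, and for $p\in\{2,\infty\}$, we define
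\[
\omega_p(u,t):=\sup_{|h|\le t}\ \sup_y\ \bigl\|\Delta_h^{d+1}u(\cdot,y)\bigr\|_{L_p},
\]
where the difference $\Delta_h^{d+1}$ of order $d+1$ acts on $y$. Note that $\omega_2(u,t)\lesssim\omega_\infty(u,t)$. Moreover, $u\in C^\alpha$ with $\alpha\le d+1$ implies $\omega_\infty(u,t)\lesssim t^\alpha$.

We need a reference kernel. Let $c_d:=1/|\mathbb S^{d-1}|$. Fix a smooth radial $\vartheta:\R^d\to[0,1]$ that vanishes near $0$ and equals $1$ for $|\xi|\ge1$, and define $\kappa$ by
\[
\hat\kappa(\xi)=\int\kappa(x)e^{-ix\cdot\xi}\,dx=(2\pi)^{d/2}c_d^{1/2}\,|\xi|^{-d/2}\,\vartheta(\xi).
\]
A dyadic partition of unity gives
\begin{equation}\label{eq:kappa}
\kappa=\sum_{j\ge0}\kappa_j,\qquad \kappa_j(x)=2^{jd/2}\varphi_j(2^jx),
\end{equation}
where the $\varphi_j$ are real, even Schwartz functions with integral zero, and $\varphi_j=\varphi_1$ for $j\ge1$.

The function $\lambda:=\kappa*\kappa$ decays rapidly at infinity together with its derivatives. Since $\hat\lambda$ agrees with the Fourier transform of $-\log|x|$ for $|\xi|\ge1$, the function $\lambda(x)+\log|x|$ is smooth on $\R^d$. The periodization of $\lambda$ is
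\[
\Lambda(z)=c_d\sum_{k\in\Z^d\setminus\{0\}}|k|^{-d}e^{ik\cdot z}.
\]
The kernel $K_0(x,y):=\Lambda(x-y)$ defines a positive operator on $L_2(\Td)$ with eigenvalues $\mu_0=0$ and $\mu_k=(2\pi)^dc_d|k|^{-d}$. Its square root is the convolution with the periodization of $\kappa$.

Finally, $(r_n)_{n\ge1}\subset\{-1,1\}$ is the Rudin--Shapiro sequence. By \cite{Ru} it satisfies
\begin{equation}\label{eq:RS}
\sup_t\Bigl|\sum_{n=1}^Nr_ne^{int}\Bigr|\le5\sqrt N,\qquad N\ge1 .
\end{equation}
Comparing $t$ with $t+\pi$ gives the same bound for the sum over odd $n$.

\section{General Results}\label{sec:gen}

Our first result is a necessary condition. It makes no reference to the summands, and so a single violation excludes all decompositions.

\begin{theorem}\label{thm:trace}
Let $T$ be a compact metric space, $\nu$ be a finite Borel measure on $T$ with full support, and $K\in L_2(\nu\otimes\nu)$ be $\sigma$-positive on $T$. Let $m$ be a finite signed measure on $T\times T$ with $\int K\,d|m|<\infty$, and $Q$ be a bounded operator on $L_2(\nu)$ with
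\[
\langle Qu,u\rangle=\int u(x)\overline{u(y)}\,dm(x,y),\qquad u\in C(T).
\]
If $K=JJ^*$ for a bounded operator $J$ from a Hilbert space $H$ into $L_2(\nu)$, and if $J^*QJ$ is nuclear, then
\[
\int K\,dm=\tr(J^*QJ).
\]
\end{theorem}

For continuous $K$ this identity follows from Mercer's theorem. A log-correlated kernel, however, has eigenvalues of order $1/n$ and just fails to be nuclear. The integral $\int K\,dm$ is then the sum of a conditionally convergent series, while $J$ may rearrange that series.

The second result is a sufficient condition. It only asks for monotonicity in the positive definite order. Pointwise monotonicity is then obtained for free.

\begin{theorem}\label{thm:approx}
Let $T\subset\R^d$ be compact and $K$ be a strictly positive kernel of the form \eqref{eq:log} with $g$ continuous on $T\times T$. Let $L_j$ be continuous, positive definite kernels on $T$ such that all $L_{j+1}-L_j$ are positive definite. Assume that there are $N_j\to\infty$, $\delta_j\to0$, and $C$ such that, for all $x,y\in T$,
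\begin{align}
|L_j(x,y)-K(x,y)|&\le\delta_j+\frac{C}{N_j|x-y|},\qquad x\ne y,\label{eq:far}\\
|L_j(x,y)-\log N_j|&\le C\,(1+N_j|x-y|).\label{eq:near}
\end{align}
Then $K$ is $\sigma$-positive on $T$. The $i$-th partial sum of the decomposition can be chosen as $(1-2^{-i})L_{j_i}$ for a suitable subsequence $(j_i)$.
\end{theorem}

\section{Results for Remainders of Given Smoothness}\label{sec:smooth}

We begin with the positive result. It holds on arbitrary compact sets and requires no non-degeneracy.

\begin{theorem}\label{thm:pos}
Let $K$ be a log-correlated kernel on $U\subset\R^d$ whose remainder satisfies
\begin{equation}\label{eq:cond}
\liminf_{t\to0}\,t^{-d/2}\,\omega_2(g_\chi,t)=0,\qquad\chi\in C_c^\infty(U).
\end{equation}
Then $K$ is $\sigma$-positive on every compact $T\subset U$ for which $K>0$ on $T\times T$. The summands can be chosen of finite rank.
\end{theorem}

The proof observes the Fourier coefficients of the field up to frequency $N$, adds independent noise of variance $\tau$, and takes the covariance of the resulting conditional expectation. The noise changes the kernel by about $\tau N^d$. The interaction between observed and unobserved frequencies changes it by about $\omega_2(g_\chi,1/N)^2/\tau$. Condition \eqref{eq:cond} is exactly what allows both errors to be small.

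The next theorem shows that this limitation is real.

\begin{theorem}\label{thm:neg}
Let $d\ge1$ and $T\subset\R^d$ be compact with non-empty interior. Then there is a log-correlated kernel $K\ge1$ on $\R^d$ with the following properties:
\begin{enumerate}
\item[i)] $K(x,y)-\log_+(1/|x-y|)$ is bounded, and $\omega_\infty(g_\chi,t)=O(t^{d/2})$ for all $\chi\in C_c^\infty(\R^d)$. Moreover, $g\in C^\alpha_{\rm loc}$ for all $\alpha<d/2$.
\item[ii)] There is no constant $C\ge0$ for which $K+C$ is $\sigma$-positive on $T$.
\end{enumerate}
\end{theorem}

The construction couples the frequencies $k$ and $2k$ in such a way that $J^*QJ$ vanishes while $\int K\,dm$ does not. The idea of defeating a trace formula by linking consecutive dyadic blocks with well-chosen signs goes back to the work of Enflo \cite{En} and Davie \cite{Da} on the approximation property. We do not use their results.

Together, the two theorems give the announced characterization.

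\begin{corollary}\label{cor:iff}
Let $T\subset\R^d$ be compact with non-empty interior and $\rho:(0,1]\to(0,\infty)$. Then the following statements are equivalent:
\begin{enumerate}
\item[i)] $\liminf_{t\to0}t^{-d/2}\rho(t)=0$.
\item[ii)] Every log-correlated kernel on $\R^d$ that is strictly positive on $T\times T$ and satisfies $\omega_\infty(g_\chi,t)=O(\rho(t))$ for all $\chi\in C_c^\infty(\R^d)$ is $\sigma$-positive on $T$.
\end{enumerate}
\end{corollary}

A stationary kernel cannot couple different frequencies. Accordingly, the threshold disappears for the class of kernels studied in \cite{RoVa}.

\begin{theorem}\label{thm:stat}
Let $f(z)=\log_+(1/|z|)+h(z)$, where $h:\R^d\to\R$ is even, bounded, and continuous, and assume that the Fourier transform of $f$ is a positive measure. Then $f(x-y)$ is $\sigma$-positive on every compact $T\subset\R^d$ with $f>0$ on $T-T$. The partial sums can be chosen as $(1-2^{-i})\,f*p_i$ with centered Gaussian densities $p_i$.
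\end{theorem}

Since $\sigma$-positivity implies positive definiteness, a strictly positive $f$ of this form is thus $\sigma$-positive on all compact sets if and only if $\hat f\ge0$.

\section{Some Examples}\label{sec:ex}

The first example contains the class of kernels considered in \cite{AJJ,JSW}.

\begin{example}\label{ex:sob}
Let $K$ be a log-correlated kernel on $U$. Assume that $g\in H^s_{\rm loc}(U\times U)$ for some $s>d$, or that $g\in C^\alpha_{\rm loc}(U\times U)$ for some $\alpha>d/2$. Then, for every compact $T\subset U$, the kernel $K+C$ is $\sigma$-positive on $T$ as soon as it is strictly positive there.
\end{example}

The second example is the one-dimensional periodic model behind Theorem \ref{thm:neg}.

\begin{example}\label{ex:circle}
On the circle, consider
\[
K(x,y)=\log\frac1{|2\sin\frac{x-y}2|}+\sum_{k\ \rm odd}\frac{r_k}{\sqrt2\,k}\bigl(\sin kx\,\sin2ky+\sin2kx\,\sin ky\bigr),
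\]
where $k$ runs through the positive odd integers. This kernel is positive definite, and the series defines a $\frac12$-H\"older continuous function. Nevertheless, $K+C$ is not $\sigma$-positive for any $C\ge0$.
\end{example}

In this example the two sides of the trace formula are, up to a factor $\pi$, two arrangements of one series. Its terms are $1/k$ for odd $k$ and $-2/k$ for $k\equiv2\pmod4$. In the natural order the sum is $\frac12\log2$, whereas pairing $k$ with $2k$ gives $0$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the General Results}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $L_n$ be the $n$-th partial sum of a decomposition of $K$. Since $0\le L_n\le K$ pointwise, dominated convergence gives $L_n\to K$ in $L_2(\nu\otimes\nu)$ and $\int L_n\,dm\to\int K\,dm$. In particular, $0\le L_n\le JJ^*$ as operators.

By Douglas' lemma \cite{Do} there are contractions $C_n:L_2(\nu)\to H$ with range in $H_0:=(\ker J)^\perp$ such that $L_n^{1/2}=JC_n$. Put $P_n:=C_nC_n^*$. Then $JP_nJ^*=L_n\to JJ^*$. As $\ran J^*$ is dense in $H_0$ and $\|P_n\|\le1$, the $P_n$ converge in the weak operator topology to the orthogonal projection $P$ onto $H_0$.

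By Mercer's theorem, the eigenfunction expansion of $L_n$ converges uniformly. Integrating it against $m$ gives
\[
\int L_n\,dm=\tr(L_n^{1/2}QL_n^{1/2})=\tr(C_n^*J^*QJC_n)=\tr(P_nJ^*QJ).
\]
Since $J^*QJ$ is nuclear, the right-hand side converges to $\tr(PJ^*QJ)=\tr(J^*QJ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $b:=\min K>0$. Fix $\varepsilon\in(0,1)$ and put $A:=2C/(\varepsilon b)$. If $|x-y|\ge A/N_j$ and $j$ is large, then \eqref{eq:far} gives $|L_j-K|\le\varepsilon K$. If $|x-y|<A/N_j$, then $L_j=\log N_j+O_\varepsilon(1)$ by \eqref{eq:near}, while $K\ge\log N_j-O_\varepsilon(1)$. Hence, for all large $j$,
\begin{equation}\label{eq:sandwich}
(1-\varepsilon)\min\{K,1/\varepsilon\}\le L_j\le(1+\varepsilon)K\qquad\text{on }T\times T.
\end{equation}

Let $a_i:=1-2^{-i}$ and $G_0:=0$. For $i\ge1$ we recursively choose $\varepsilon_i\in(0,2^{-i-2}]$ so small that $a_i(1-\varepsilon_i)/\varepsilon_i\ge\max G_{i-1}$. We then choose $j_i$, larger than all previous indices, such that \eqref{eq:sandwich} holds for $\varepsilon_i$, and set $G_i:=a_iL_{j_i}$.

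We have $a_i(1+\varepsilon_i)\le1-3\cdot2^{-i-2}\le a_{i+1}(1-\varepsilon_{i+1})$. Together with \eqref{eq:sandwich} and the choice of $\varepsilon_{i+1}$, this shows $G_{i+1}\ge G_i\ge0$ pointwise. Moreover, $G_i\to K$ pointwise. Finally,
\[
G_{i+1}-G_i=a_{i+1}(L_{j_{i+1}}-L_{j_i})+(a_{i+1}-a_i)L_{j_i}
\]
is positive definite, and so is $G_1$. Thus $K_i:=G_i-G_{i-1}$ gives the required decomposition.
\end{proof}

\subsection{Two Estimates for Fourier Partial Sums}

For $N\ge1$ let $I_N:=\{N,\dots,2N-1\}^d$. For $n\in I_N$ let $\Pi_n$ be the orthogonal projection in $L_2(\Td)$ onto the frequencies $k$ with $|k_\nu|\le n_\nu$ for $\nu=1,\dots,d$.

\begin{lemma}\label{lem:log}
Uniformly in $N\ge1$, $n\in I_N$, and $z\in\Td\setminus\{0\}$, we have
\[
|\Pi_n\Lambda(z)-\Lambda(z)|\lesssim\frac1{N|z|},\qquad|\Pi_n\Lambda(z)-\log N|\lesssim1+N|z| .
\]
The second estimate also holds for $z=0$.
\end{lemma}

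\begin{proof}
The second estimate follows from $\Pi_n\Lambda(0)=\log N+O(1)$ and $|\nabla\Pi_n\Lambda|\lesssim N$.

For the first we may assume $z\in[-\pi,\pi]^d$ and $|z_1|\ge|z|/\sqrt d$. Consider the sum of $|k|^{-d}e^{ik\cdot z}$ over all $k$ that lie in a large cube centered at $0$, but outside the box defining $\Pi_n$. For fixed $k'=(k_2,\dots,k_d)$, the index $k_1$ runs through at most two intervals on which $|k|^{-d}$ is monotone and at most $\max\{N,|k'|\}^{-d}$. Summation by parts in $k_1$ bounds the whole sum by a constant times
\[
\frac1{|z_1|}\sum_{k'\in\Z^{d-1}}\max\{N,|k'|\}^{-d}\lesssim\frac1{N|z|}.
\]
Thus the cubic partial sums converge locally uniformly off $0$. Their limit is $\Lambda$, and the estimate follows by letting the cube grow.
\end{proof}

The next lemma is a vector-valued form of the classical strong summability of Fourier series, see \cite[Chapter XIII]{Zy}. Averaging over $n$ avoids the logarithmic loss that the Lebesgue constants would cause.

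\begin{lemma}\label{lem:strong}
Let $H$ be a Hilbert space, $u:\Td\to H$ be continuous, and $\omega(t):=\sup_{|h|\le t}\|\Delta^{d+1}_hu\|_\infty$. Then, with a constant depending only on $d$,
\[
N^{-d}\sum_{n\in I_N}\|u(y)-\Pi_nu(y)\|_H^2\lesssim\omega(1/N)^2,\qquad y\in\Td .
\]
\end{lemma}

\begin{proof}
We first show
\begin{equation}\label{eq:strong}
N^{-d}\sum_{n\in I_N}\|\Pi_nu(y)\|_H^2\lesssim\|u\|_\infty^2 .
\end{equation}
For $d=1$ we have
\[
\Pi_nu(y)=\frac1{2\pi}\int_{-\pi}^\pi u(y+t)\,\frac{\sin((n+\frac12)t)}{\sin(t/2)}\,dt.
\]
The range $|t|\le1/N$ contributes $O(\|u\|_\infty)$. The remaining range contributes a combination of the $\pm n$-th Fourier coefficients of the two functions $e^{\pm it/2}u(y+t)\mathbf 1_{|t|>1/N}/\sin(t/2)$. Their squared $L_2$-norms are $O(N\|u\|_\infty^2)$, so Bessel's inequality gives \eqref{eq:strong}. For general $d$ we apply this to one variable after the other, each time replacing $H$ by $H^N$ with the averaged norm.

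Now let $\phi$ be a Schwartz function with $\int\phi=1$ whose Fourier transform is supported in the open unit ball. Then
\[
v:=u-(-1)^{d+1}\int\phi(h)\,\Delta_{h/N}^{d+1}u\,dh
\]
is a trigonometric polynomial with frequencies $|k|<N$. Since $\omega(at)\le(1+a)^{d+1}\omega(t)$, we have $\|u-v\|_\infty\lesssim\omega(1/N)$. As $\Pi_nv=v$, the assertion follows by applying \eqref{eq:strong} to $u-v$.
\end{proof}

\subsection{Proofs of the Positive Results}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
\emph{Step 1: Reduction to the torus.} Choose $\eta\in C_c^\infty(U)$ with values in $[0,1]$ and $\eta=1$ on $T$. After a dilation, which rescales $g$ and adds a constant to it, we may assume that $\eta$ is supported in $(-1,1)^d$. We regard this cube as a subset of $\Td$. With $\chi:=\sin(\pi\eta/2)$ and $\psi:=\cos(\pi\eta/2)$, the kernel
\[
\tilde K(x,y):=\chi(x)\chi(y)K(x,y)+\psi(x)\psi(y)K_0(x,y)
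\]
defines a positive operator on $L_2(\Td)$ and equals $K$ on $T\times T$. Moreover, $\tilde K-K_0$ is the sum of $g_\chi$, a smooth function, and
\[
e(x,y):=\Bigl(\cos\frac{\pi(\eta(x)-\eta(y))}2-1\Bigr)\Lambda(x-y).
\]
The first factor of $e$ vanishes to second order on the diagonal. Hence $e$ is continuous and $|\partial_y^\beta e(x,y)|\lesssim|x-y|^{1-|\beta|}$ for all $\beta$. Splitting the integral at $|x-y|=2(d+1)|h|$ gives
\[
\|\Delta_h^{d+1}e(\cdot,y)\|_{L_2}^2\lesssim|h|^{d+2}+|h|^{2d+2}\int_{|z|>|h|}|z|^{-2d}\,dz\lesssim|h|^{d+2}.
\]
We may therefore change notation and assume that $K=K_0+g$ is a positive operator on $L_2(\Td)$, where $g$ is real, symmetric, and continuous, and $\liminf_{t\to0}t^{-d/2}\omega_2(g,t)=0$.

\emph{Step 2: The approximating kernels.} Let $n\in I_N$ and $\tau>0$. We write $\Pi:=\Pi_n$, $\Pi':=I-\Pi$, and
\[
A:=\Pi K\Pi,\qquad B:=\Pi K\Pi'=\Pi g\Pi',\qquad R:=\Pi(A+\tau)^{-1}\Pi .
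\]
Here we used that $K_0$ commutes with $\Pi$. We define $L_{n,\tau}:=KRK$, which is the usual formula for the covariance of a Gaussian conditional expectation under noisy observations. This operator is positive and has finite rank. Its kernel is real, and it is continuous because $K$ maps $L_2$ into $C(\Td)$. Moreover,
\begin{equation}\label{eq:mono}
L_{n,\tau}=K^{1/2}\Bigl(I-\bigl(I+\tau^{-1}K^{1/2}\Pi K^{1/2}\bigr)^{-1}\Bigr)K^{1/2},
\end{equation}
so $L_{n,\tau}$ increases in the operator order when $\tau^{-1}\Pi$ increases.

We have $L_{n,\tau}=(A+B^*)R(A+B)$ and $K=A+B+B^*+\Pi'K\Pi'$. Using $\Pi-AR=\tau R$, we obtain $L_{n,\tau}=K-\Pi'K\Pi'-E$ with
\[
E:=\tau AR+\tau RB+\tau B^*R-B^*RB .
\]
Since $\Pi'K\Pi'=\Pi'K_0+g\Pi'-B$, this means
\begin{equation}\label{eq:Lid}
L_{n,\tau}=\Pi K_0+g-g\Pi'+B-E .
\end{equation}

\emph{Step 3: Pointwise error bounds.} The kernel $g_n$ of $g\Pi'$ is obtained by applying $I-\Pi_n$ to the second variable of $g$. Put $\beta_n(y):=\|g_n(\cdot,y)\|_{L_2}$. Then $b_y:=B(\cdot,y)=\Pi g_n(\cdot,y)$ satisfies $\|b_y\|\le\beta_n(y)$. Let $d_x\in\ran\Pi$ represent the evaluation at $x$ on $\ran\Pi$. Then $\|d_x\|^2\le N^d$, and hence $|B(x,y)|\le N^{d/2}\beta_n(y)$. Furthermore,
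\[
E(x,y)=\langle\tau ARd_y,d_x\rangle+\langle\tau Rb_y,d_x\rangle+\langle\tau Rd_y,b_x\rangle-\langle Rb_y,b_x\rangle .
\]
As $A\ge0$, we have $\|AR\|\le1$ and $\|R\|\le1/\tau$. Therefore
\begin{align*}
|E(x,y)|&\le\tau N^d+N^{d/2}\bigl(\beta_n(x)+\beta_n(y)\bigr)+\frac{\beta_n(x)\beta_n(y)}\tau\\
&\le2\tau N^d+\frac{\beta_n(x)^2+\beta_n(y)^2}\tau .
\end{align*}
Lemma \ref{lem:strong}, applied with $H=L_2(\Td)$ and with $H=\R$, gives
\[
N^{-d}\sum_{n\in I_N}\beta_n(y)^2\lesssim\omega_2(g,1/N)^2,\qquad N^{-d}\sum_{n\in I_N}|g_n(x,y)|\lesssim\omega_\infty(g,1/N).
\]

\emph{Step 4: Choice of the parameters.} By Step 1 there are integers $N_j$ with $N_{j+1}\ge2N_j$ and $N_j^{d/2}\omega_2(g,1/N_j)\le1/j$. We set
\[
\tau_j:=\frac{N_j^{-d}}j,\qquad L_j:=N_j^{-d}\sum_{n\in I_{N_j}}L_{n,\tau_j}.
\]
By \eqref{eq:mono}, all $L_{j+1}-L_j$ are positive definite. By \eqref{eq:Lid} and Step 3,
\[
\Bigl|L_j(x,y)-g(x,y)-N_j^{-d}\sum_{n\in I_{N_j}}\Pi_n\Lambda(x-y)\Bigr|\lesssim\frac1j+\omega_\infty(g,1/N_j).
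\]
The right-hand side tends to $0$, since $g$ is continuous. Lemma \ref{lem:log} now gives \eqref{eq:far} and \eqref{eq:near} on $T\times T$, and Theorem \ref{thm:approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Let $Z$ be a standard normal vector in $\R^d$, $N_j:=2^j$, and $f_j(z):=\mathbb E f(z+Z/N_j)$. The Fourier transforms $\hat f(\xi)e^{-|\xi|^2/(2N_j^2)}$ are finite positive measures that increase with $j$. Hence the kernels $L_j(x,y):=f_j(x-y)$ and their differences are continuous and positive definite.

Write $f(z)=-\log|z|+h_1(z)$, where $h_1$ is continuous and grows at most logarithmically. With $v(w):=-\mathbb E\log|w+Z|$ we get
\[
f_j(z)=\log N_j+v(N_jz)+h_1(z)+o(1),
\]
uniformly on $T-T$. We have $|v(w)|\lesssim1+|w|$ and $|v(w)+\log|w||\lesssim1/|w|$. For $|w|\ge1$ the latter follows by distinguishing $|Z|\le|w|/2$ and $|Z|>|w|/2$, and for $|w|<1$ it is obvious. Thus \eqref{eq:far} and \eqref{eq:near} hold, and Theorem \ref{thm:approx} applies.
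\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}

Let $\Omega:=[0,2\pi]^d$. We identify $L_2(\Omega)$ with $L_2(\Td)$ and regard it as a subspace of $L_2(\R^d)$. For $k\in\N^d$, where $\N=\{1,2,\dots\}$, put
\[
s_k(x):=\pi^{-d/2}\prod_{\nu=1}^d\sin(k_\nu x_\nu),\qquad\varepsilon_k:=\prod_{\nu=1}^dr_{k_\nu}.
\]
The $s_k$ are orthonormal in $L_2(\Omega)$ and satisfy $K_0s_k=\mu_ks_k$. The set $S:=\{k\in\N^d:k_1\text{ is odd}\}$ is disjoint from $2S$. We define self-adjoint operators $V$ and $Q$ by
\[
Vs_k=\varepsilon_ks_{2k},\quad Vs_{2k}=\varepsilon_ks_k,\quad Qs_k=s_k,\quad Qs_{2k}=-2^ds_{2k},\qquad k\in S,
\]
and by zero on the orthogonal complement of these functions. Since $\|V\|=1$, the square root $W:=(I+V)^{1/2}$ exists on $L_2(\R^d)$.

Writing $\kappa$ also for the convolution with $\kappa$, we consider the positive operators
\[
K_*:=K_0^{1/2}(I+V)K_0^{1/2}\ \text{ on }L_2(\Td),\qquad K_\sharp:=\kappa(I+V)\kappa\ \text{ on }L_2(\R^d).
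\]
Their kernels have the form $\Lambda(x-y)+g_*(x,y)$ and $\lambda(x-y)+g_\sharp(x,y)$. We first determine the smoothness of the remainders.

\begin{lemma}\label{lem:smooth}
Each of $g_*$ and $g_\sharp$ is a sum $\sum_{i\ge0}g^{(i)}$ of smooth functions of $(x,y)$ with $\|\partial^\beta g^{(i)}\|_\infty\le C_\beta2^{i(|\beta|-d/2)}$ for all multi-indices $\beta$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Schwartz function, $l\ge0$, and $y\in\R^d$. Let $u$ be the restriction to $\Omega$ of either $2^{ld}\phi(2^l(y-\cdot))$ or its periodization. We claim that
\begin{equation}\label{eq:Vholder}
|Vu(x)-Vu(x')|\lesssim2^{ld/2+l/4}\,|x-x'|^{1/4},\qquad x,x'\in\R^d,
\end{equation}
uniformly in $l$ and $y$, whether $Vu$ is extended periodically or by zero.

To prove this, regard $u$ as a function on $\Td$. For $I\subset\{1,\dots,d\}$, the mixed distributional derivative $\prod_{\nu\in I}\partial_\nu u$ is a measure of total variation $O(2^{l|I|})$. Indeed, it consists of the interior derivative and of derivatives of order $|I|-c$ restricted to faces of codimension $c$, and each of these terms has mass $O(2^{l|I|})$.

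Let $u=\sum_{n\in\N_0^d}u_n$ be the tensor product Littlewood--Paley decomposition. Thus the frequencies of $u_n$ satisfy $|k_\nu|\le2^{n_\nu+1}$, and also $|k_\nu|\ge2^{n_\nu-1}$ if $n_\nu\ge1$. Taking $I=\{\nu:n_\nu>l\}$, the reverse Bernstein inequality gives
\[
\|u_n\|_{L_1}\lesssim\prod_\nu\min\{1,2^{l-n_\nu}\}.
\]
On $u_n$, the operator $V$ acts through the kernel $\sum\varepsilon_k\bigl(s_{2k}(x)s_k(z)+s_k(x)s_{2k}(z)\bigr)$, summed over all $k\in S$ with $k_\nu\le2^{n_\nu+1}$. Both halves of this sum are products of one-dimensional sums, so by \eqref{eq:RS} the kernel is $O(\prod_\nu2^{n_\nu/2})$. Hence $\|Vu_n\|_\infty\lesssim\|u_n\|_{L_1}\prod_\nu2^{n_\nu/2}$.

Now $Vu_n$ is a trigonometric polynomial of degree $O(2^{\max n_\nu})$ that vanishes on $\partial\Omega$. By Bernstein's inequality, the $\frac14$-H\"older seminorm of either extension is at most a constant times
\[
2^{\max n_\nu/4}\,\|Vu_n\|_\infty\lesssim2^{l/4}\prod_\nu2^{n_\nu/2}\min\{1,2^{3(l-n_\nu)/4}\}.
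\]
Summing over $n$ gives \eqref{eq:Vholder}.

By \eqref{eq:kappa} we have $g_\sharp=\sum_{j,l\ge0}g_{jl}$ with
\[
g_{jl}(x,y)=\int_{\R^d}\kappa_j(x-z)\,\bigl(V\kappa_l(y-\cdot)\bigr)(z)\,dz .
\]
Let $j\ge l$. Since $\partial^\beta\kappa_j$ has integral zero, \eqref{eq:Vholder} with $\phi=\partial^\gamma\varphi_l$ yields
\[
\|\partial_x^\beta\partial_y^\gamma g_{jl}\|_\infty\lesssim2^{j|\beta|+l|\gamma|}\,2^{-jd/2}\,2^{-(j-l)/4}.
\]
The case $j<l$ follows from $g_{jl}(x,y)=g_{lj}(y,x)$. Thus $g^{(i)}:=\sum_{\max\{j,l\}=i}g_{jl}$ has the required properties. For $g_*$ the argument is the same, with $\kappa_l$ periodized and $Vu$ extended periodically.
\end{proof}

Next we represent $Q$ by a measure. Define $q:\Z^d\to\R$ by $q(k):=1$ if $k_1$ is odd, by $q(k):=-2^d$ if $k_1\equiv2\pmod4$ and all other coordinates are even, and by $q(k):=0$ otherwise. This function is even and $4$-periodic in each coordinate, and its mean over a period is
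\[
\tfrac12-2^d\cdot\tfrac14\cdot2^{1-d}=0.
\]
The Fourier multiplier $q$ is therefore a real linear combination of translations by \emph{non-zero} elements of $\Td$.

The operator $Q$ is the product of this multiplier with the projection onto the functions that are odd in each variable, and this projection is a signed average of coordinate reflections. Consequently,
\[
Q=\sum_{(\theta,a)}w_{\theta,a}\,U_{\theta,a},\qquad U_{\theta,a}u(x):=u(\theta x+a),
\]
where the sum is finite, $w_{\theta,a}\in\R$, each $\theta$ is a diagonal matrix with entries $\pm1$, and $a\in\Td\setminus\{0\}$. Reducing $\theta x+a$ modulo $2\pi$ into $[0,2\pi)^d$, we define a signed measure $m$ on $\Omega\times\Omega$ by
\[
\int M\,dm:=\sum_{(\theta,a)}w_{\theta,a}\int_\Omega M(\theta x+a,x)\,dx .
\]
Then $Q$ and $m$ are related as in Theorem \ref{thm:trace}.

For each pair $(\theta,a)$ in the sum, the logarithm of the toral distance between $\theta x+a'$ and $x$ is bounded in $L_2(dx)$, uniformly for $a'$ near $a$. For $\theta=I$ this holds because $a\ne0$. Otherwise one coordinate of the difference equals $a'_\nu-2x_\nu$. In particular, $K_0$, $K_*$, and $K_\sharp$ are $|m|$-integrable.

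\begin{lemma}\label{lem:anomaly}
Let $R:L_2(\R^d)\to L_2(\Omega)$ be the restriction and $J_*:=K_0^{1/2}RW$. Then $J_*J_*^*=K_*$, and we have
\[
J_*^*QJ_*=0\qquad\text{and}\qquad\int K_*\,dm=\frac{\pi^d}2\log2 .
\]
\end{lemma}

\begin{proof}
The identity $J_*J_*^*=K_*$ is clear. For $k\in S$ we have $2^d\mu_{2k}=\mu_k$. Thus $K_0^{1/2}QK_0^{1/2}$ acts on the plane spanned by $s_k$ and $s_{2k}$ as the diagonal matrix with entries $\mu_k$ and $-\mu_k$. On this plane, $W$ is a multiple of the orthogonal projection onto $s_k+\varepsilon_ks_{2k}$, and the quadratic form of the diagonal matrix vanishes at this vector. On the orthogonal complement of all these planes, $K_0^{1/2}QK_0^{1/2}$ is zero. This shows $J_*^*QJ_*=0$.

If $M$ is a trigonometric polynomial in $(x,y)$, then $\int M\,dm=\tr(QM)$. The Fej\'er means of the continuous function $g_*$ converge uniformly. Since $\langle Vs_k,s_k\rangle=0$ for all $k$, each of them has integral zero with respect to $m$. Hence $\int g_*\,dm=0$.

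By Lemma \ref{lem:log}, the cubic partial sums of $\Lambda$ converge off $0$ and are dominated by a constant times $1+|\log|z||$. Dominated convergence gives
\begin{align*}
\int K_0\,dm&=\lim_{N\to\infty}\Bigl(\sum_{k\in S,\ |k|_\infty\le N}\mu_k-\sum_{k\in S,\ |2k|_\infty\le N}2^d\mu_{2k}\Bigr)\\
&=\lim_{N\to\infty}\sum_{k\in S,\ N/2<|k|_\infty\le N}\mu_k .
\end{align*}
The last sum is a Riemann sum over a set of density $1/2$ in one orthant. Its limit is
\[
\frac{(2\pi)^dc_d}{2^{d+1}}\int_{1/2<|\xi|_\infty\le1}|\xi|^{-d}\,d\xi=\frac{\pi^d}2\log2 .\qedhere
\]
\end{proof}

It remains to pass from the torus to $\R^d$. The next lemma shows that boundary effects change both sides of the trace formula by the same amount.

\begin{lemma}\label{lem:transfer}
Let $J:=R\kappa W$. Then $JJ^*$ is the restriction of $K_\sharp$ to $\Omega\times\Omega$, the operator $J^*QJ$ is nuclear, and
\[
\tr(J^*QJ)=\int K_\sharp\,dm-\int K_*\,dm .
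\]
\end{lemma}

\begin{proof}
The first assertion is clear. We have $J=J_*+DW$ with $D:=R\kappa-K_0^{1/2}R$. The kernel of $D$ at $(x,z)\in\Omega\times\R^d$ equals $\kappa(x-z)$ if $z\notin\Omega$, and it equals $-\sum_{n\ne0}\kappa(x-z-2\pi n)$ if $z\in\Omega$.

We first show that $D\in\mathcal S_p$ for some $p\in(1,2)$. For $n\in\Z^d\setminus\{0\}$ let $D_{j,n}$ be the operator with kernel $\kappa_j(x-z)$ on $\Omega\times(\Omega+2\pi n)$. These two cubes have disjoint interiors, so \eqref{eq:kappa} gives
\[
\|D_{j,n}\|_{\mathcal S_2}\lesssim2^{-j/2}|n|^{-d-1}.
\]
After multiplication by a cut-off function, a smooth kernel on a product of two cubes has an absolutely convergent Fourier series. Its nuclear norm is thus controlled by its $C^{2d+1}$-norm on a neighborhood, which gives
\[
\|D_{j,n}\|_{\mathcal S_1}\lesssim2^{(3d+1)j}|n|^{-d-1}.
\]
By H\"older's inequality for the singular numbers, $\sum_{j,n}\|D_{j,n}\|_{\mathcal S_p}<\infty$ if $p<2$ is sufficiently close to $2$. Up to signs and translations, $D$ is the sum of two copies of each $D_{j,n}$. Hence $D\in\mathcal S_p$.

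Put $E:=DW\in\mathcal S_p\subset\mathcal S_2$. Since $\sum_k\mu_k^{p'/2}<\infty$ for the conjugate exponent $p'>2$, we have $J_*\in\mathcal S_{p'}$. By Lemma \ref{lem:anomaly}, the operators
\begin{align*}
J^*QJ&=E^*QJ_*+J_*^*QE+E^*QE,\\
M:=JJ^*-J_*J_*^*&=J_*E^*+EJ_*^*+EE^*
\end{align*}
are therefore nuclear, and $\tr(J^*QJ)=\tr(QM)$.

The kernel of $M$ is $K_\sharp-K_*$, so it remains to show $\tr(QM)=\int M\,dm$. Fix $\theta$. The singular value expansion of $M$ shows that $a\mapsto\tr(U_{\theta,a}M)$ is continuous on $\Td$. Together with Fubini's theorem it also gives
\[
\tr(U_{\theta,a}M)=\int_\Omega M(\theta x+a,x)\,dx\qquad\text{for almost all }a.
\]
By Lemma \ref{lem:smooth}, the kernel $M$ is continuous off the diagonal in the interior of $\Omega\times\Omega$. It is bounded by a constant times one plus the absolute logarithm of the toral distance. By the uniform $L_2$-bound noted before Lemma \ref{lem:anomaly} and Vitali's theorem, the right-hand side is continuous in $a$ at each pair $(\theta,a)$ occurring in $Q$. The identity thus holds at these pairs, and summing over them finishes the proof.
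\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
The kernel $K_\sharp$ is log-correlated on $\R^d$, and its remainder is the sum of a smooth function and $g_\sharp$. The bounds of Lemma \ref{lem:smooth} are preserved under multiplication by $\chi(x)\chi(y)$. They show that $g_\sharp$ is bounded, that it belongs to $C^\alpha$ for all $\alpha<d/2$, and that
\[
\omega_\infty\bigl((g_\sharp)_\chi,t\bigr)\lesssim\sum_{i\ge0}2^{-id/2}\min\{1,(2^it)^{d+1}\}\lesssim t^{d/2}.
\]
Since $\lambda(z)-\log_+(1/|z|)$ is bounded, there is a $C_0\ge0$ with $K_\sharp+C_0\ge1$.

Suppose that $K_\sharp+C$ is $\sigma$-positive on $\Omega$ for some $C\ge0$. On $\Omega$ we have $K_\sharp+C=J_CJ_C^*$, where
\[
J_C:L_2(\R^d)\oplus\mathbb C\to L_2(\Omega),\qquad J_C(u,s):=Ju+s\sqrt C\,\mathbf 1 .
\]
As $Q$ is self-adjoint and $Q\mathbf 1=0$, we have $J_C^*QJ_C=J^*QJ\oplus0$ and $\int1\,dm=0$. Theorem \ref{thm:trace} and Lemma \ref{lem:transfer} then yield
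\[
\int K_\sharp\,dm=\tr(J^*QJ)=\int K_\sharp\,dm-\int K_*\,dm .
\]
This contradicts Lemma \ref{lem:anomaly}.

Finally, choose $x_0\in\R^d$ and $b>0$ with $x_0+\Omega/b\subset T$. Since $\sigma$-positivity passes to compact subsets, the kernel
\[
K(x,y):=K_\sharp\bigl(b(x-x_0),b(y-x_0)\bigr)+C_0
\]
has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Since $\omega_2(g_\chi,t)\lesssim\omega_\infty(g_\chi,t)$, Theorem \ref{thm:pos} shows that i) implies ii). If i) fails, then $t^{d/2}=O(\rho(t))$ as $t\to0$, and the kernel of Theorem \ref{thm:neg} violates ii).
\end{proof}

\subsection{Proofs for the Examples}

\begin{proof}[Proof of Example \ref{ex:sob}]
Adding a constant $C\ge0$ preserves positive definiteness and the smoothness of $g$. By Theorem \ref{thm:pos} it thus suffices to verify \eqref{eq:cond}. In the H\"older case this is immediate. In the Sobolev case we may assume $d<s<d+1$. Fourier inversion in $y$ and the Cauchy--Schwarz inequality then give
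\[
\omega_2(g_\chi,t)^2\lesssim\|g_\chi\|_{H^s}^2\int_{\R^d}\frac{\min\{1,t|\xi|\}^{2d+2}}{(1+|\xi|)^{2s}}\,d\xi\lesssim t^{2s-d}=o(t^d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Example \ref{ex:circle}]
For $d=1$ we have $\Lambda(z)=-\log|2\sin(z/2)|$ and $\mu_k=\pi/|k|$. The series converges uniformly by \eqref{eq:RS} and summation by parts, and the kernel in the example is $K_*$. Hence it is positive definite, and Lemma \ref{lem:smooth} gives the H\"older continuity.

By Lemma \ref{lem:anomaly} we have $J_*^*QJ_*=0$ and $\int K_*\,dm=\frac\pi2\log2$. Treating the constant $C$ as in the proof of Theorem \ref{thm:neg}, we see that $K_*+C$ violates the conclusion of Theorem \ref{thm:trace}.
\end{proof}

\end{document}
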